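\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CP}{\mathsf{C_{=}P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title{Interpreting Eulerian Polynomials of Digraphs at $-1$}
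\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\nu(G)=|A_D(-1)|$, where $A_D(t)$ is the Eulerian polynomial of an orientation of $G$. Celano, Sieger and Spiro proved that $\nu(G)$ counts ``even sequences'' when $G$ is bipartite, complete multipartite, or a blowup of a cycle, and they asked for a combinatorial interpretation valid for all graphs. We extend their theorem to all graphs whose prime induced subgraphs are bipartite or cycles, and we answer their question in the negative: unless the polynomial hierarchy collapses, $\nu$ is not in $\SP$, even on graphs with exactly one odd cycle. We also show that deciding whether $\nu(G)=0$ is $\CP$-complete, and we prove both conjectures from their paper.
\end{abstract}

\section{Introduction}
Signed counts of permutations often turn out to be unsigned counts of something else. A classical example is the Eulerian polynomial $A_n(t)$: for odd $n$, its value at $-1$ is, up to sign, the number of alternating permutations of size $n$. This paper asks how far that phenomenon extends to digraphs.

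Let $D$ be a digraph and $\pi=(\pi_1,\ldots,\pi_n)$ an ordering of its vertices. Write $\des_D(\pi)$ for the number of arcs $\pi_j\to\pi_i$ with $j>i$. The \textit{Eulerian polynomial} of $D$, introduced by Foata and Zeilberger \cite{FZ}, is
\[A_D(t)=\sum_\pi t^{\des_D(\pi)}.\]
The directed path gives $A_n(t)$. Kalai \cite{Kalai} observed that reversing an arc only changes the sign of $A_D(-1)$, so that
\[\nu(G):=|A_D(-1)|\]
is the same for all orientations $D$ of a graph $G$, and he proposed studying this invariant.

Following Celano, Sieger and Spiro \cite{CSS}, we call $\pi$ an \textit{even sequence} if every prefix of $\pi$ induces an even number of edges, and we write $\eta(G)$ for the number of even sequences. Their main theorem is the equality in the next statement.

\begin{theorem}[\cite{CSS}]\label{thm:CSS}
Every graph satisfies $\nu(G)\le\eta(G)$. Equality holds for bipartite graphs, complete multipartite graphs, and blowups of cycles.
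\end{theorem}

They also showed that no other connected graph has $\nu=\eta$ on all of its induced subgraphs. Their main open problem \cite[Question 6.1]{CSS} asks for a combinatorial interpretation of $\nu(G)$ for every $G$, and they suggest that $\nu(G)$ should count the even sequences having some additional property.

\subsection{Main results}
We find such a property for a larger class of graphs. We then show that, under a standard complexity assumption, no interpretation exists in general.

\subsubsection{Combinatorial Interpretations for $\nu(G)$}
Let $\sgn_D(\pi)=(-1)^{\des_D(\pi)}$. Our starting point is a cancellation which works in every graph.

\begin{prop}\label{prop:involution}
For every orientation $D$ of a graph $G$, there is an explicit involution on the orderings of $V(G)$ which fixes the even sequences and changes the sign of all other orderings. Hence $\nu(G)=\eta(G)$ if and only if all even sequences have the same sign.
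\end{prop}

The bipartite case solves \cite[Problem 6.3]{CSS}. To go beyond Theorem~\ref{thm:CSS} we need some terminology. A \textit{module} of $G$ is a nonempty set $M$ of vertices such that each vertex outside $M$ is adjacent to all or none of $M$. It is \textit{strong} if every module meeting $M$ contains $M$ or is contained in $M$. A graph on at least four vertices is \textit{prime} if its only modules are the singletons and the whole vertex set.

\begin{definition}
An ordering of $V(G)$ is \textit{strongly even} if its restriction to each strong module $M$ is an even sequence of $G[M]$. Let $\eta^*(G)$ be the number of strongly even orderings.
\end{definition}

\begin{theorem}\label{thm:strong}
Every graph satisfies $\nu(G)\le\eta^*(G)\le\eta(G)$. If every prime induced subgraph of $G$ is bipartite or a cycle, then $\nu(G)=\eta^*(G)$.
\end{theorem}

This class contains the three families of Theorem~\ref{thm:CSS}. It is closed under induced subgraphs, disjoint unions and joins, so it also contains, for example, all cographs.

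\subsubsection{Non-existence of a General Interpretation}
We use the usual formalization of a combinatorial interpretation, namely membership in $\SP$; see \cite{Pak}. A function is in $\SP$ if it counts objects of polynomial size which can be recognized in polynomial time. Both $\eta$ and $\eta^*$ are of this kind. By Theorem~\ref{thm:CSS}, $\nu$ has an interpretation on graphs with no odd cycle. Our main theorem says that a single odd cycle is too many.

\begin{theorem}\label{thm:main}
Suppose that some function in $\SP$ agrees with $\nu$ on every graph which has exactly one odd cycle, this cycle being a triangle. Then the polynomial hierarchy collapses to its second level.
\end{theorem}

In particular, barring such a collapse, there is no efficiently checkable property such that $\nu(G)$ always counts the even sequences with that property. Some complexity assumption is unavoidable here: if all $\SP$ functions were computable in polynomial time, then $\nu$ would be too, and it would lie in $\SP$.

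For general graphs, even the zeros of $\nu$ are hard to describe. For a Boolean circuit $C$ with $k$ inputs, let $\gap(C)=\sum_{y\in\{0,1\}^k}(-1)^{C(y)}$.

\begin{theorem}\label{thm:zero}
Given a Boolean circuit $C$, one can compute in polynomial time a rational $c>0$ and a graph $G$, of maximum degree at most an absolute constant, such that $\nu(G)=c\,|\gap(C)|$. Consequently, deciding whether $\nu(G)=0$ is $\CP$-complete, and this problem is not in the polynomial hierarchy unless the hierarchy collapses.
\end{theorem}

\subsubsection{Eulerian Graphs and Multiplicity of Roots}
Finally, we give short proofs of Conjectures 6.2 and 6.4 of \cite{CSS}, the first in a stronger form.

\begin{theorem}\label{thm:eulerian}
If every degree of an $n$-vertex graph $G$ is even, then $\nu(G)=n\,\nu(G-v)$ for every vertex $v$. In particular, $\nu(G)=\sum_v\nu(G-v)$.
\end{theorem}

\begin{theorem}\label{thm:mult}
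Let $G$ be a complete multipartite graph with exactly $r$ odd parts. For every orientation $D$ of $G$, the multiplicity of $-1$ as a root of $A_D(t)$ is $\lfloor r/2\rfloor$.
\end{theorem}

\subsection{Related Works}
Basic properties of $\nu$ were obtained by Even-Zohar \cite{EZ}, who also used the rotation argument behind Theorem~\ref{thm:eulerian} for a particular tournament. To our knowledge, Theorem~\ref{thm:CSS} was the most general interpretation of $\nu$ previously available.

Ruling out a combinatorial interpretation by proving that vanishing is $\CP$-complete is the approach of Ikenmeyer, Pak and Panova \cite{IPP}, who applied it to characters of the symmetric group. Soukup \cite{Soukup} conjectured that the sign imbalance of a poset, a close relative of $\nu$, is not in $\SP$; we do not address that conjecture.

The proof of Theorem~\ref{thm:main} borrows three ideas. Chan and Pak \cite{CP} verify a guessed ratio by comparing it with a small, purpose-built instance. Our comparison is only approximate, so we play approximate counting against cancellation, as Aaronson and Arkhipov \cite{AA} do. Lastly, Lemma~\ref{lem:interpolation} interpolates a rational function to one of its poles, a technique developed for counting orderings by Arenas, Schild and Subercaseaux \cite{ASS}.

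\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects the facts we need from complexity theory and introduces gadgets. Section~\ref{sec:positive} proves Proposition~\ref{prop:involution} and Theorems~\ref{thm:strong} and~\ref{thm:eulerian}. Theorems~\ref{thm:zero}, \ref{thm:main} and~\ref{thm:mult} are proved in Sections~\ref{sec:zero}, \ref{sec:main} and~\ref{sec:mult}, which are independent of one another. Open problems appear in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. Throughout, $x$ is a variable in $[-1,1]$ and $z=x^2$; likewise $z_v=x_v^2$. For a function $f(z)$ we put
\[\av{f}=\int_0^1f(x^2)\,dx,\qquad m(f)=\frac{\av{zf}}{\av{f}}\quad(\text{if }\av{f}\ne0),\]
and we call $m(f)$ the \textit{mean} of $f$. For odd integers $0<p<q$, let $g_{p,q}=z^{(p-1)/2}(1-z)^{(q-p)/2-1}$. Euler's beta integral gives
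\begin{equation}\label{eq:beta}
\frac{\av{z^jg_{p,q}}}{\av{g_{p,q}}}=\prod_{i=0}^{j-1}\frac{p+2i}{q+2i},\qquad\text{so that}\qquad m(g_{p,q})=\frac pq.
\end{equation}

We write $\PH=\bigcup_k\Sigma_k^p$ for the polynomial hierarchy. The class $\CP$ consists of the zero sets of differences of two $\SP$ functions. We use the following standard results.
\begin{enumerate}
\item[(C1)] Deciding whether $\gap(C)=0$ is $\CP$-complete under many-one reductions; see \cite{FFK,IPP}.
\item[(C2)] Computing the number $\per(H)$ of perfect matchings of a bipartite graph $H$ is $\SP$-complete under Turing reductions \cite{Valiant}.
\item[(C3)] $\PH\subseteq\mathsf{P}^{\SP}$ \cite{Toda}.
\item[(C4)] Let $F\in\SP$ and let $\mathcal L$ be a language. Suppose that from $w$ one can compute in polynomial time a string $y$ and a rational $X>0$, with $F(y)\le X$ if $w\in\mathcal L$ and $F(y)\ge2X$ if $w\notin\mathcal L$. Then $\mathcal L\in\Sigma_2^p$. Indeed, the set lower bound protocol of Goldwasser and Sipser \cite{GS} puts the complement of $\mathcal L$ in $\mathsf{AM}$, and $\mathsf{AM}\subseteq\Pi_2^p$ \cite{Babai}.
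\end{enumerate}

\subsection{Basic Properties of Gadgets}
A \textit{gadget} is a loopless digraph, possibly with repeated arcs, in which some vertices are marked as \textit{terminals}. Give its vertices independent uniform variables $x_v\in[-1,1]$, and let $s(x,y)$ be the sign of $y-x$. The \textit{value} of the gadget is the expectation of
\[\prod_{u\to v}s(x_u,x_v)\]
over the non-terminal variables. It is a function of the terminal variables, and we ignore the null set on which two variables coincide.

Gluing gadgets along terminals multiplies their values, and unmarking a terminal averages over its variable. Deleting two arcs with the same pair of ends changes the value at most by a constant sign. Since the $x_v$ induce a uniformly random ordering, an oriented graph $D$ with $n$ vertices and no terminals has value
\begin{equation}\label{eq:value}
A_D(-1)/n!.
\end{equation}

\begin{lemma}\label{lem:gadget}
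Take a gadget with one terminal $w$ whose value is a polynomial $f(x_w)$. Let $F$ be an antiderivative of $f$, and unmark $w$.
\begin{enumerate}
\item[(a)] Adding a terminal $u$ and the arc $w\to u$ gives the value $F(x_u)-\frac12(F(1)+F(-1))$.
\item[(b)] If $f$ is odd, then adding terminals $u,v$ and the arcs $u\to w\to v$ gives the value $s(x_u,x_v)(F(x_v)-F(x_u))$.
\item[(c)] Adding the further arc $u\to v$ in (b) gives the value $F(x_v)-F(x_u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value in (a) is $\frac12\int_{-1}^{x_u}f-\frac12\int_{x_u}^1f$. For (b), let $I$ be the interval between $x_u$ and $x_v$. The product $s(x_u,x_w)s(x_w,x_v)$ is $1$ for $x_w\in I$ and $-1$ otherwise, so the value is $\int_If-\frac12\int_{-1}^1f=\int_If$. Part (c) follows because $s(x_u,x_v)^2=1$.
\end{proof}

We will need four special cases.
\begin{itemize}
\item Attaching a \textit{leaf} to a terminal $u$ multiplies the value by $x_u$. This is (a) with $f=1$.
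\item Attaching to $u$ a \textit{$k$-branch}, that is, a new neighbor carrying $2k-1$ leaves, multiplies the value by $(z_u^k-1)/(2k)$. This is (a) with $f=x^{2k-1}$.
\item The \textit{paw} is a triangle $uwv$ with a leaf at $w$ and terminals $u,v$. By (c), its value is $(z_v-z_u)/2$.
\item The \textit{square} is a $4$-cycle $uwvw'$ with one leaf at each of $w,w'$ and terminals $u,v$. By (b), its value is $(z_u-z_v)^2/4$.
\end{itemize}

\section{Combinatorial Interpretations of $\nu(G)$}\label{sec:positive}
\subsection{Reversing and Rotating}
\begin{proof}[Proof of Proposition~\ref{prop:involution}]
If $\pi$ is not an even sequence, let $i$ be the \emph{largest} index for which $\{\pi_1,\ldots,\pi_i\}$ induces an odd number of edges, and send $\pi$ to
\[(\pi_i,\pi_{i-1},\ldots,\pi_1,\pi_{i+1},\ldots,\pi_n).\]
The prefixes of length at least $i$ are unchanged as sets, so the image has the same index $i$ and the map is an involution. An arc changes its descent status exactly when both of its ends lie in $\{\pi_1,\ldots,\pi_i\}$, so the sign changes. Thus $A_D(-1)$ is the sum of $\sgn_D(\pi)$ over the even sequences, which gives the last assertion.
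\end{proof}

This explains the bipartite case of Theorem~\ref{thm:CSS}. Orient every edge away from one side $U$. Then $\des_D(\pi)$ is the sum over $u\in U$ of the number of earlier neighbors of $u$, and in an even sequence each of these numbers is even.

\begin{proof}[Proof of Theorem~\ref{thm:eulerian}]
Let $D$ be an orientation of $G$. Moving the first vertex $u$ of an ordering to the end multiplies its sign by $(-1)^{\deg u}=1$. Hence the $n$ rotations of an ordering have the same sign, and exactly one of them ends in $v$. The signs of the orderings ending in $v$ sum to $(-1)^{\deg^+(v)}A_{D-v}(-1)$, so $A_D(-1)=\pm nA_{D-v}(-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
We use Gallai's modular decomposition theorem \cite{Gallai}. The strong modules of $G$ form a tree under inclusion, with root $V(G)$ and with the singletons as leaves. Each internal node $M$ is partitioned by its children $M_1,\ldots,M_k$, and between two children either all edges or no edges are present. Choosing one vertex from each child gives an induced subgraph $Q_M$ which is complete, edgeless, or prime. The tree can be computed in polynomial time \cite{MS}, which shows that $\eta^*\in\SP$.

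\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For an internal node $M$, let $G_M$ be the graph on $M$ formed by the edges of $G$ which join different children of $M$. This is a blowup of $Q_M$, and the graphs $G_M$ partition the edges of $G$. Choose an orientation $D$ of $G$ in which all edges between any two siblings point the same way, and let $D_M$ be its restriction to $G_M$.

For an ordering $\pi$, let $w_M$ be the word obtained from the restriction $\pi|_M$ by replacing each vertex with the child of $M$ containing it. An ordering of $M$ amounts to such a word together with an ordering of each child. By induction, $\pi\mapsto(w_M)_M$ is a bijection onto the product of the sets of possible words. So for a uniformly random $\pi$, the words $w_M$ are independent.

We have $\sgn_D(\pi)=\prod_M\sgn_{D_M}(\pi|_M)$, and the factor indexed by $M$ depends only on $w_M$. Moreover, for each prefix $S$ of $\pi$,
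\[e(G[S\cap M])=e(G_M[S\cap M])+\sum_ie(G[S\cap M_i]).\]
Therefore $\pi$ is strongly even if and only if $\pi|_M$ is an even sequence of $G_M$ for every $M$, and the condition indexed by $M$ again depends only on $w_M$. With $n=|V(G)|$, independence gives
\[\frac{\nu(G)}{n!}=\prod_M\frac{\nu(G_M)}{|M|!},\qquad\frac{\eta^*(G)}{n!}=\prod_M\frac{\eta(G_M)}{|M|!}.\]
Theorem~\ref{thm:CSS} now yields $\nu(G)\le\eta^*(G)$, and $\eta^*(G)\le\eta(G)$ because $V(G)$ is a strong module. If every prime induced subgraph is bipartite or a cycle, then every $G_M$ is bipartite, complete multipartite, or a blowup of a cycle, and the two products agree.
\end{proof}

\section{Vanishing of $\nu(G)$}\label{sec:zero}
Call a nonzero polynomial $f\in\Q[z]$ \textit{realizable} if some gadget with one terminal has value $cf(z)$ for a nonzero rational $c$. We first show that this is no restriction at all, and then use it to make vertices behave like Boolean variables and gates.

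\subsection{Realizing Polynomials}
Products of realizable polynomials are realizable. A lone terminal realizes the constants, two leaves realize $z$, and a $1$-branch realizes $1-z$. Hence each $g_{p,q}$ is realizable. Triangles allow us to subtract.

\begin{lemma}\label{lem:subtract}
Let $F\in\Q[z]$. If $F'$ and $g$ are realizable and $\av g\ne0$, then $F-\av{Fg}/\av g$ is realizable. In particular, $z-m(g)$ is realizable.
\end{lemma}
\begin{proof}
Adding a leaf to a gadget for $F'$ gives a nonzero multiple of the odd polynomial $2xF'(x^2)$, which has antiderivative $F(x^2)$. Lemma~\ref{lem:gadget}(c) then gives a nonzero multiple of $F(z_v)-F(z_u)$. Glue a gadget for $g$ at $v$ and unmark $v$. The value becomes a nonzero multiple of $\av{Fg}-\av gF(z_u)$.
\end{proof}

\begin{prop}\label{prop:universal}
Every nonzero polynomial in $\Q[z]$ is realizable.
\end{prop}
\begin{proof}
We begin with the polynomials $z-c$. Write $\ord_2$ for the $2$-adic valuation. If $0<c<1$ and $\ord_2c=0$, then $c=p/q$ with $p,q$ odd, so $z-c$ is realizable by \eqref{eq:beta} and Lemma~\ref{lem:subtract}.

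Now let $c$ be any rational. Since $\ord_2(\frac13-\frac15)=1$, we can choose $\mu\in\{\frac13,\frac15\}$ with $c\ne\mu$ and $\ord_2(c-\mu)\le1$. Let $p$ be a large odd integer, $q=p/\mu$, and $g=g_{p,q}$. By \eqref{eq:beta}, we have $m(g)=\mu$ and
\[\beta:=\frac{\av{(z-\mu)^2g}}{\av g}=\frac{2\mu(1-\mu)}{q+2}.\]
Put $c_0=\mu-\beta/(c-\mu)$. Since $\ord_2\beta\ge2$, we have $\ord_2c_0=0$, and $0<c_0<1$ once $p$ is large enough. Thus $h=(z-c_0)g$ is realizable. It satisfies
\[\av h=(\mu-c_0)\av g=\frac{\beta\av g}{c-\mu}\ne0,\qquad\av{(z-\mu)h}=\beta\av g.\]
Hence $m(h)=c$, and $z-c$ is realizable by Lemma~\ref{lem:subtract}.

Finally, let $\deg F\ge2$ and assume inductively that $F'$ is realizable. Set $a_j=\av{z^jF}$ and $b_j=\av{z^j}>0$. If all the ratios $a_j/b_j$ had a common value $\lambda$, then $\av{(F-\lambda)^2}=0$ and $F$ would be constant. So $a_jb_{j+1}\ne a_{j+1}b_j$ for some $j$. The polynomial $g=z^j(a_jz-a_{j+1})$ is a product of nonzero factors of degree at most one, so it is realizable. It has $\av{Fg}=0$ and $\av g\ne0$, and Lemma~\ref{lem:subtract} shows that $F$ is realizable.
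\end{proof}

\begin{cor}\label{cor:functional}
Let $L$ be a nonzero $\Q$-valued linear functional on the rational polynomials of degree at most $d$. Then there is a realizable $g$ with $L(f)=\av{fg}$ for all such polynomials $f$.
\end{cor}
\begin{proof}
The bilinear form $\av{fg}$ is rational and positive definite on this space, so some nonzero $g\in\Q[z]$ represents $L$. Apply Proposition~\ref{prop:universal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
\begin{proof}
We may assume that $C$ consists of two-input NAND gates. By a \textit{node} we mean an input of $C$ or the output of a gate. Copying values through binary trees of gates $\mathrm{NAND}(a,a)$, we may also assume that each node is used at most four times as a gate input. Note that bits $a,b,c$ satisfy $c=\mathrm{NAND}(a,b)$ if and only if $a+b+2c\in\{2,3\}$.

Take a vertex for each node and a further vertex for each gate. Consider the polynomial
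\[P=\prod_\gamma(z_a-z_\gamma)(z_b-z_\gamma)(z_c-z_\gamma)^2,\]
where $\gamma$ ranges over the gates, $a,b$ are the inputs of $\gamma$, and $c$ is its output. It has degree $4$ in each gate variable and degree at most $6$ in each node variable.

On polynomials of degree at most $6$, define $L^\pm(f)=f(0)\pm f(1)$. The polynomials $(1-z)^i(-z)^{4-i}$ with $0\le i\le4$ form a basis of the polynomials of degree at most $4$. Let $L^*$ take the value $1$ on those with $i\in\{2,3\}$ and the value $0$ on the others.

Apply $L^*$ to each gate variable of $P$. At a $0/1$ assignment of the node variables, the result is $1$ if every gate is evaluated correctly and $0$ otherwise. Applying $L^-$ to the output node of $C$ and $L^+$ to all other nodes therefore gives $\gap(C)$.

By Corollary~\ref{cor:functional}, we can fix three gadgets, independent of $C$, which realize polynomials representing $L^+$, $L^-$ and $L^*$. Insert a paw for each linear factor of $P$, glue the appropriate fixed gadget at each node and gate vertex, and unmark all terminals. Since the variables are independent, the value is $\gap(C)$ times a nonzero rational, namely the product of the constants of the gadgets used. Delete pairs of arcs with the same ends until an oriented graph remains, and let $G$ be its underlying graph. Then $G$ has bounded degree, and \eqref{eq:value} gives the first assertion.

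The number $A_D(-1)$ is the difference between the numbers of positive and negative orderings, so deciding whether $\nu(G)=0$ is in $\CP$. By (C1) and the construction above, it is $\CP$-complete. Finally, $\mathsf P^{\SP}\subseteq\mathsf{NP}^{\CP}$, since one can guess each oracle answer and test it for equality. So if our problem lies in $\Sigma_k^p$, then (C3) gives $\PH\subseteq\Sigma_{k+1}^p$.
\end{proof}

\section{Graphs with One Odd Cycle}\label{sec:main}
Here we prove Theorem~\ref{thm:main}. With only one triangle we can subtract only once, and we use this subtraction to compare the means of two bipartite gadgets. The first has a mean which is hard to compute. The second is a tree whose mean we can prescribe with exponential accuracy.

\subsection{Bipartite Gadgets with Hard Means}
Let $H$ be a bipartite graph without isolated vertices whose sides $U,W$ both have size $h$, and put $N=2h$. For a vector $\ba$ of non-negative integers indexed by $V(H)$, form $B(\ba)$ by replacing each edge of $H$ with a square and attaching $2a_v$ leaves to each $v\in V(H)$. This is an oriented bipartite graph. Write
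\[Q=\prod_{uv\in E(H)}(z_u-z_v)^2=\sum_{\bj}Q_{\bj}\prod_vz_v^{j_v}.\]
With no terminals, $B(\ba)$ has value $4^{-e(H)}Z(\ba)$, where
\begin{equation}\label{eq:Z}
Z(\ba)=\E\Big[Q\prod_vz_v^{a_v}\Big]=\sum_{\bj}Q_{\bj}\prod_v\frac1{2a_v+2j_v+1}>0.
\end{equation}
With one terminal $v\in V(H)$, its value is a nonzero polynomial $f_{\ba,v}(z)$ which is non-negative on $[0,1]$. Writing $\be_v$ for the unit vector at $v$, we have
\begin{equation}\label{eq:mean}
m(f_{\ba,v})=\frac{Z(\ba+\be_v)}{Z(\ba)},\qquad2\deg f_{\ba,v}\le2a_v+4\deg_Hv\le|V(B(\ba))|.
\end{equation}

\begin{lemma}\label{lem:interpolation}
Given $H$, one can list in polynomial time a set of pairs $(\ba,v)$, with $\ba$ written in unary, such that $\per(H)$ is computable in polynomial time from the means $m(f_{\ba,v})$.
\end{lemma}
\begin{proof}
By \eqref{eq:mean}, the ratio $Z(\ba)/Z(\mathbf0)$ is a telescoping product of $\sum_va_v$ means. So it suffices to recover $\per(H)$ from polynomially many such ratios with polynomially bounded $\ba$.

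Every exponent in $Q$ lies between $0$ and $N$. Fix $\bd\in\{0,\ldots,N\}^{V(H)}$, and let $\ba(\tau)$ have entries $\tau+N-d_v$. By \eqref{eq:Z},
\[P_{\bd}(\tau)=Z(\ba(\tau))\prod_{i=0}^{2N}(2\tau+2i+1)^N\]
is a polynomial in $\tau$ of degree at most $2N^2$. The term indexed by $\bj$ is divisible by $2\tau+2N+1$ unless $\bj=\bd$. Hence
\[P_{\bd}(-N-\tfrac12)=Q_{\bd}\prod_{i\ne N}(2i-2N)^N.\]
Interpolating from $\tau=0,\ldots,2N^2$, we can therefore compute $Q_{\bd}/Z(\mathbf0)$.

We do this for two vectors $\bd$. If $d_u=0$ on $U$ and $d_w=2\deg_Hw$ on $W$, then $Q_{\bd}=1$. Now take $d_u=1$ on $U$ and $d_w=2\deg_Hw-1$ on $W$. To obtain this monomial from $\prod(z_u^2-2z_uz_w+z_w^2)$, we must choose the middle term on exactly one edge at each $u\in U$ and choose $z_w^2$ on all other edges. The exponents on $W$ are then correct exactly when the chosen edges form a perfect matching. So $Q_{\bd}=(-2)^h\per(H)$, and dividing the two results gives $\per(H)$.
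\end{proof}

Together with \eqref{eq:value}, (C2) and Theorem~\ref{thm:CSS}, this gives the following.

\begin{cor}
Computing $\nu(G)=\eta(G)$ for bipartite graphs $G$ is $\SP$-complete under Turing reductions.
\end{cor}

We also need to know that these means stay away from $0$ and $1$.

\begin{lemma}\label{lem:markov}
Let $n\ge1$, and let $f$ be a nonzero polynomial which is non-negative on $[0,1]$ and has $2\deg f\le n$. Then $\delta\le m(f)\le1-\delta$, where $\delta=1/(48n^6)$.
\end{lemma}
\begin{proof}
Scale $f$ so that $f(x^2)$ has maximum $1$ on $[-1,1]$. Then $\av f\le1$, and by Markov's inequality for polynomials the derivative of $f(x^2)$ is at most $n^2$ in absolute value on $[-1,1]$. So $f(x^2)\ge\frac12$ on an interval $I\subseteq[0,1]$ of length $\ell=1/(2n^2)$. It follows that $\av{zf}\ge\frac12\int_Ix^2\,dx\ge\ell^3/6=\delta$, and similarly $\av{(1-z)f}\ge\frac12\int_I(1-x)^2\,dx\ge\delta$.
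\end{proof}

\subsection{Trees with Prescribed Means}
The next proof uses Chebyshev's integral inequality, which says that two increasing functions have non-negative covariance under any probability measure on an interval.

\begin{lemma}\label{lem:tree}
Let $1/\delta$ and $J$ be positive integers, and let $\rho\in[\delta,1-\delta]$ be rational. In time polynomial in $1/\delta$, $J$ and the length of $\rho$, one can construct an oriented tree with one terminal and compute its value $cg(z)$, where $c\ne0$, $g$ is a polynomial with $\av g>0$, and $|m(g)-\rho|\le2^{-J}$.
\end{lemma}
\begin{proof}
Let $K=4J/\delta$ and $g_0=z^K$, so that $m(g_0)=\frac{2K+1}{2K+3}\ge1-\delta\ge\rho$. For $k=1,\ldots,K$ in turn, multiply repeatedly by $1-z^k$, stopping just before the mean would drop below $\rho$. This gives polynomials $g_k=g_{k-1}(1-z^k)^{b_k}$ with
\begin{equation}\label{eq:greedy}
m(g_k)\ge\rho>m\big(g_k(1-z^k)\big).
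\end{equation}
We must check that each stage stops quickly. For the first stage, put $p=2K+1$. By \eqref{eq:beta}, the mean of $z^K(1-z)^b$ is $p/(p+2b+2)$. So this stage stops, and $g_1=g_{p,q}$ with $q=p+2b_1+2$ and
\begin{equation}\label{eq:first}
\frac pq\ge\rho>\frac p{q+2}.
\end{equation}
In particular, $b_1\le p/\delta$.

\begin{claim}
For $1\le k<K$, stage $k+1$ stops with $b_{k+1}<R:=2/\delta$.
\end{claim}
\begin{proof}
Let $\phi_k(z)=-\log(1-z^k)$ on $[0,1)$. Then $\phi_k'(z)=z^{k-1}\big/\int_z^1y^{k-1}\,dy$, which shows that $\phi_k'$ is increasing and that $\phi_{k+1}'(z)\ge z\phi_k'(z)$. If $I$ is the interval between $z\in[0,1)$ and $\rho$, then Chebyshev's inequality gives
\[\int_I\phi_{k+1}'(y)\,dy\ge\int_Iy\,\phi_k'(y)\,dy\ge\frac{z+\rho}2\int_I\phi_k'(y)\,dy\ge\frac1R\int_I\phi_k'(y)\,dy.\]
Hence the function $\psi=\exp(\phi_k-R\phi_{k+1})=(1-z^{k+1})^R/(1-z^k)$ satisfies
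\[(z-\rho)\big(\psi(z)-\psi(\rho)\big)\le0\qquad\text{for all }z\in[0,1).\]
Multiplying by $g_k(1-z^k)\ge0$, averaging, and using \eqref{eq:greedy}, we get
\[\av{(z-\rho)g_k(1-z^{k+1})^R}\le\psi(\rho)\,\av{(z-\rho)g_k(1-z^k)}<0.\]
So $R$ multiplications by $1-z^{k+1}$ would bring the mean below $\rho$.
\end{proof}

Let $g=g_K$. By \eqref{eq:greedy}, we have $0\le\av{(z-\rho)g}<\av{(z-\rho)z^Kg}\le\av{z^Kg}$. Since $g/g_1$ is weakly decreasing, Chebyshev's inequality and \eqref{eq:beta} give
\[0\le m(g)-\rho\le\frac{\av{z^Kg}}{\av g}\le\frac{\av{z^Kg_1}}{\av{g_1}}=\prod_{i=0}^{K-1}\Big(1-\frac{q-p}{q+2i}\Big).\]
Using $2i\le q$, $q-p\ge2$ and \eqref{eq:first}, we find
\[\frac{q-p}{q+2i}\ge\frac{q+2-p}{4(q+2)}>\frac{1-\rho}4\ge\frac\delta4.\]
The product is therefore at most $e^{-\delta K/4}\le2^{-J}$.

The tree consists of a terminal with $2K$ leaves and with $b_k$ $k$-branches for each $k$. Its value is $cg$ with $c=\prod_k(-2k)^{-b_k}$. The bounds on the $b_k$ show that the tree has polynomial size, and that all polynomials in the process have polynomial degree and integer coefficients of polynomial length. So each step can be carried out exactly in polynomial time.
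\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Suppose that $F\in\SP$ agrees with $\nu$ on all graphs whose only odd cycle is a triangle. Let $\mathcal L$ be the set of tuples $(H,\ba,v,\rho)$, with $\ba$ in unary, such that $\rho=m(f_{\ba,v})$. We first show that $\mathcal L\in\Sigma_2^p$.

Write $f=f_{\ba,v}$, $n=|V(B(\ba))|$, $\Omega=(n+2)!$ and $\delta=1/(48n^6)$. The numbers $\av f$ and $\av{zf}$ are the values of $B(\ba)$ and $B(\ba+\be_v)$. By \eqref{eq:value}, they are integer multiples of $1/\Omega$ lying in $(0,1]$. Thus $m(f)$ has denominator at most $\Omega$, and it lies in $[\delta,1-\delta]$ by \eqref{eq:mean} and Lemma~\ref{lem:markov}. We reject at once unless $\rho$ also has these two properties. If it does, then either $\rho=m(f)$ or $|\rho-m(f)|\ge\Omega^{-2}$.

Lemma~\ref{lem:tree}, with $J=O(n\log n)$, gives in polynomial time a tree with value $cg$ such that
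\[|m(g)-\rho|\le\frac1{4\Omega^3}.\]
Take disjoint copies of $B(\ba)$ and this tree, and join their terminals by a paw. Let $G$ be the underlying graph. Each cycle of $G$ either is the triangle of the paw or lies in the bipartite graph $B(\ba)$, so $F(G)=\nu(G)$. By \eqref{eq:value},
\[\nu(G)=\frac{|V(G)|!\,|c|}2\,\big|\av{zf}\av g-\av f\av{zg}\big|=\Lambda\,\av f\,|m(f)-m(g)|,\]
where $\Lambda=\frac12|V(G)|!\,|c|\av g$ is positive and computable in polynomial time. Put $X=\Lambda/(4\Omega^3)$. If $\rho=m(f)$, then $\nu(G)\le X$. Otherwise,
\[\nu(G)\ge\frac\Lambda\Omega\Big(\frac1{\Omega^2}-\frac1{4\Omega^3}\Big)\ge2X.\]
So $\mathcal L\in\Sigma_2^p$ by (C4).

By (C2), every language in $\mathsf P^{\SP}$ is decided by a polynomial-time algorithm with an oracle for $\per(H)$. Queries with unequal sides or an isolated vertex have answer $0$. By Lemma~\ref{lem:interpolation}, the other queries can be replaced by queries for means, and the answers to these have polynomial length. A $\Sigma_2^p$ machine can guess all of the answers, run the algorithm, and verify that each guess gives a member of $\mathcal L$. With (C3), we conclude that $\PH\subseteq\mathsf P^{\SP}\subseteq\Sigma_2^p$.
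\end{proof}

\section{Multiplicity of $-1$}\label{sec:mult}
We prove Theorem~\ref{thm:mult} by extending the pairing argument used for tournaments in \cite{CSS}.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let the parts of $G$ have sizes $n_1,n_2,\ldots$ with sum $n$, and put $k=\lfloor r/2\rfloor$ and $\ell=\lfloor n/2\rfloor$. Cut each ordering into $\ell$ consecutive pairs, followed by a singleton if $n$ is odd, and forget the order within each pair. For the resulting ordered set partition $P$, let $j(P)$ be the number of pairs which are edges, and let $c(P)$ be the number of arcs going from a later block to an earlier one. Summing over the orders within the pairs gives
\[A_D(t)=\sum_Pt^{c(P)}\,2^{\ell-j(P)}(1+t)^{j(P)}.\]

Call a vertex \textit{exposed} if it is not paired with a vertex of its own part. There are $2j(P)+(n-2\ell)$ exposed vertices, and each of the $r=2k+(n-2\ell)$ odd parts contains at least one. So $j(P)\ge k$, with equality exactly when each odd part has one exposed vertex and each even part has none. Call such a partition \textit{tight}. Then $(1+t)^k$ divides $A_D(t)$, and the value of the quotient at $-1$ is
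\[2^{\ell-k}\sum_{P\text{ tight}}(-1)^{c(P)}.\]

In a tight partition, any two pairs are joined by an even number of edges. Indeed, if one of them lies inside a part, then its two vertices have the same neighbors. Otherwise the four vertices lie in four different parts, and there are four such edges. Swapping two consecutive pairs therefore preserves the parity of $c(P)$. Hence the sum above is $\ell!$ times a sum of signs indexed by the unordered tight partitions.

Let $\kappa(i)$ be the number of ways to split an $i$-set into pairs and at most one singleton. It equals $(i-1)!!$ for even $i$ and $i!!$ for odd $i$, so it is odd. An unordered tight partition is obtained by splitting each part in this way and then splitting the $r$ leftover vertices in this way. There are $\kappa(r)\prod_i\kappa(n_i)$ of them. A sum of an odd number of signs is nonzero, so the multiplicity is exactly $k$.
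\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:open}
\textbf{Vanishing with one odd cycle.} The graphs in Theorem~\ref{thm:zero} have many odd cycles, while the proof of Theorem~\ref{thm:main} only distinguishes small values of $\nu$ from large ones. We have not been able to combine the two statements.

\medskip
\noindent\textit{Question.} Is deciding whether $\nu(G)=0$ still $\CP$-complete for graphs with exactly one odd cycle?

\medskip
\textbf{Equality of $\nu$ and $\eta$.} By Proposition~\ref{prop:involution}, two even sequences of opposite signs certify that $\nu(G)\ne\eta(G)$. So deciding whether $\nu(G)=\eta(G)$ is in $\mathsf{coNP}$, in contrast with Theorem~\ref{thm:zero}.

\medskip
\noindent\textit{Question.} Can one decide in polynomial time whether $\nu(G)=\eta(G)$?

\medskip
\textbf{Other integer roots.} Our gadgets are specific to $t=-1$. They do not settle the remaining question of \cite{CSS}, which asks whether $A_D(t)$ can have an integer root other than $0$ and $-1$.

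\end{document}
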